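# Sharp Optimality and Rigidity of Canonical Supermartingale Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nutz and Stebegg showed that their Increasing and Decreasing Supermartingale Transports maximize all rewards satisfying a Spence–Mirrlees condition. We determine exactly which Borel rewards these couplings maximize for all marginals. The class is strictly larger, already for the Left-Curtain martingale coupling. We also prove that a continuous reward has a unique optimizer for all finitely supported marginals only if that optimizer is always the Increasing or always the Decreasing Transport. Finally, we construct canonical supermartingales with any finite number of marginals and identify their rewards. There, the Spence–Mirrlees condition is necessary at every date except the first.

## 1. Introduction

Fix laws $\mu,\nu$ on $\mathbb R$ with finite first moments, and let $\mathcal S(\mu,\nu)$ be the set of joint laws of pairs with $X\sim\mu$, $Y\sim\nu$ and $E[Y|X]\le X$. This set is nonempty precisely when the marginals are in convex-decreasing order, $\mu\le_{cd}\nu$. If the means also agree, we write $\mu\le_c\nu$, and all its elements are martingales. Given a reward $f$, we set $P(f)=\int f\,dP$ and consider
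$$\sup_{P\in\mathcal S(\mu,\nu)}P(f).\tag{1.1}$$

Nutz and Stebegg [15] constructed two elements $\overrightarrow P,\overleftarrow P$ of $\mathcal S(\mu,\nu)$ and characterized them by minimality, by their supports, and as solutions of (1.1). For smooth $f$, the first is optimal if $f_{xy}\le 0\le f_{xyy}$, and the second is optimal under the reverse inequalities. We replace this sufficient condition by a necessary and sufficient one, show that no third coupling can play the same role, and extend the three characterizations to several periods.

### 1.1. Synopsis

Both couplings place the mass of $\mu$ into $\nu$ piece by piece, in a prescribed order. To treat them together, fix a Borel injection $r:\mathbb R\to(0,1)$ and write $x\prec x'$ if $r(x)<r(x')$. Let $P^\prec$ be the coupling that sends $\mu|_{\{r\le a\}}$ to its shadow in $\nu$ for every $a$ (see Sections 2 and 4). The orders $<$ and $>$ give $\overrightarrow P$ and $\overleftarrow P$. When $\mu\le_c\nu$, these are the Left- and Right-Curtain couplings of [6].

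The *increments* of $f:\mathbb R^2\to\mathbb R$ are the functions
$$g_{x,x'}=f(x',\cdot)-f(x,\cdot),\qquad x\prec x'.$$
We call $f$ *Spence–Mirrlees* if all increments are convex and decreasing, and *strictly Spence–Mirrlees* if both properties are strict. For $<$ and $>$, these are the hypotheses of [15]. The exact condition tests $g_{x,x'}$ only on intervals containing $x$.

**Definition 1.1.** A function $g:\mathbb R\to\mathbb R$ is *convex across* $x$ if
$$g(y)\le\frac{y_2-y}{y_2-y_1}\,g(y_1)+\frac{y-y_1}{y_2-y_1}\,g(y_2)\quad\text{whenever }x,y\in(y_1,y_2),\tag{1.2}$$
and *decreasing across* $x$ if
$$g(y)\le g(y_1)\quad\text{whenever }x,y\in(y_1,\infty).\tag{1.3}$$
A reward $f$ is *second-order anchored* if every increment $g_{x,x'}$ is convex across $x$. It is *anchored* if every $g_{x,x'}$ is also decreasing across $x$. We add *strictly* when all the inequalities involved are strict.

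We say that $f^+$ is *uniformly integrable* if $\sup_{P\in\mathcal S(\mu,\nu)}P(f\mathbf 1_{f>k})\to0$ as $k\to\infty$. This holds if $f(x,y)\le a(x)+b(y)$ with $a\in L^1(\mu)$ and $b\in L^1(\nu)$.

**Theorem 1.2.** *For a Borel function $f:\mathbb R^2\to\mathbb R$, the following are equivalent.*

1. *$f$ is anchored.*
2. *$P^\prec$ solves (1.1) for all finitely supported $\mu\le_{cd}\nu$.*
3. *$P^\prec$ solves (1.1) for all $\mu\le_{cd}\nu$ such that $f^+$ is uniformly integrable.*

*The equivalence persists with "strictly anchored" and "is the unique solution of," provided (3) is restricted to marginals for which the value (1.1) is not $-\infty$. Both equivalences also hold with $\le_c$ in place of $\le_{cd}$ and "second-order anchored" in place of "anchored."*

This contains [15, Theorem 1.2 and Corollary 9.4] and removes the integrable lower bound on $f$ assumed there. The increments of an anchored reward can jump. There are also smooth rewards for which $\overrightarrow P$ is always the unique optimizer although $f_{xy}>0>f_{xyy}$ on an open set (Section 7).

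The next result presupposes no order.

**Theorem 1.3 (Rigidity).** *Let $f:\mathbb R^2\to\mathbb R$ be continuous.*

1. *Problem (1.1) has a unique solution for all finitely supported $\mu\le_{cd}\nu$ if and only if $f$ is strictly anchored for $<$ or for $>$. The solution is then always $\overrightarrow P$ or always $\overleftarrow P$.*
2. *It has a unique solution for all finitely supported $\mu\le_c\nu$ if and only if $f$ is strictly second-order anchored for $<$ or for $>$. The solution is then always the Left-Curtain or always the Right-Curtain coupling.*

Our last result summarizes Theorems 4.1 and 5.1.

**Theorem 1.4.** *Given $\mu_0\le_{cd}\dots\le_{cd}\mu_n$, there are supermartingales with these marginals that send each $\mu_0|_{\{r\le a\}}$ to its iterated shadows. They are characterized by a no-crossing property, and there is only one if $\mu_0$ is atomless.*

*A Borel function $f:\mathbb R^{n+1}\to\mathbb R$ is maximized by all of them, for all finitely supported marginals, if and only if*
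$$f(x_0,\dots,x_n)=\sum_{t=1}^nf_t(x_0,x_t)\tag{1.4}$$
*with $f_1$ anchored and $f_2,\dots,f_n$ Spence–Mirrlees. Optimality then extends to all marginals for which the $f_t^+$ are uniformly integrable.*

### 1.2. Methodology and Literature

Shadows, the Left-Curtain coupling and the three-point exchange used below are due to Beiglböck and Juillet [6]. Optimality under $f_{xyy}>0$ was established in [11, 4]; see [1] for a discrete treatment. The supermartingale shadow and the first-order exchange come from [15]. Other ways of ordering the mass of $\mu$ were introduced in [7] for martingales and by Bayraktar, Deng and Norgilas [3] for supermartingales, so the existence of $P^\prec$ in one period is not new. Explicit constructions of $\overrightarrow P$ and $\overleftarrow P$ are given in [2, 3].

For several marginals in convex order, Nutz, Stebegg and Tan [16] proved the martingale case of Theorem 4.1 for the order $<$, together with optimality under the second-order Spence–Mirrlees condition. Their result is our model for that theorem; see [8] for other orders and continuous time.

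The conditions on the reward in these works are sufficient ones. To our knowledge, the exact classes of rewards and the rigidity theorem are new, in the martingale case as well, as is the multiperiod supermartingale theory. The classical precedent for Theorem 1.2 is Hoffman's characterization [12] of the costs for which a greedy rule solves the transportation problem.

Unlike [15, 16], we use no duality. The no-crossing property is expressed as the vanishing of a quadratic functional, which passes to limits and identifies the shadows through Lemma 2.1. That lemma is a complementarity form of the convex-hull formula for shadows in [5, 2].

We reduce optimality to finitely supported marginals by sampling. Empirical approximation is standard in classical transport [17, proof of Theorem 5.10]. Here we sample binomial trees, because sampling paths would destroy the supermartingale property. The passages from finite to global optimality in [10, 9] assume continuity or semicontinuity that anchored rewards need not have. We use Proposition 3.2 instead, which adapts the automatic regularity idea of [15, Section 9] to the larger class.

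Section 2 collects preliminaries and Section 3 studies anchored rewards. Section 4 constructs the canonical transports. Section 5 identifies their rewards, Section 6 proves rigidity, and Section 7 contains counterexamples.

## 2. Preliminaries

"Increasing" and "decreasing" are meant in the weak sense. All measures on $\mathbb R$ are finite with finite first moment. The put function $p_\theta(y)=\int(y-z)^+\theta(dz)$ satisfies $p_\theta''=\theta$. If $\eta,\theta$ have equal mass, then $p_\theta-p_\eta$ is bounded and vanishes at $-\infty$. For such measures the following are equivalent [15, Proposition 2.1]:

- $\eta\le_{cd}\theta$, that is, $\eta(g)\le\theta(g)$ for all convex decreasing $g$;
- $p_\eta\le p_\theta$;
- $\eta$ and $\theta$ admit a supermartingale coupling.

The *shadow* $S^\nu(\eta)$ is the $\le_{cd}$-least element of $\{\theta:\eta\le_{cd}\theta\le\nu\}$.

**Lemma 2.1.** *If $\eta\le_{cd}\theta\le\nu$ and $\int(p_\theta-p_\eta)\,d(\nu-\theta)=0$, then $\theta=S^\nu(\eta)$.*

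*Proof.* Let $\eta\le_{cd}\theta'\le\nu$, and set $w=p_{\theta'}-p_\theta$ and $R=\operatorname{supp}(\nu-\theta)$. If $R=\emptyset$, then $\theta=\nu=\theta'$. Otherwise, $p_\theta=p_\eta$ on $R$ by continuity, so $w\ge0$ on $R$. Since $w''=\theta'-\theta\le\nu-\theta$, the function $w$ is concave on each component of $R^c$. It is therefore nonnegative on the bounded components. The same holds on the unbounded ones, because a bounded concave function on a closed half-line is smallest at the endpoint. Thus $\theta\le_{cd}\theta'$. ∎

Let $\kappa$ be a probability with mean $m\le x$, and set $\ell=\inf\operatorname{supp}\kappa$ and $u=\sup\operatorname{supp}\kappa$. The *span* of the step from $x$ to $\kappa$ is the open interval
$$I(x,\kappa)=\begin{cases}(\ell,u),&m=x,\\(\ell,\infty),&m<x.\end{cases}$$

**Lemma 2.2.** *We have $p_\kappa(y)\ge(y-x)^+$, with strict inequality if and only if $y\in I(x,\kappa)$.*

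*Proof.* First, $p_\kappa(y)\ge0$, strictly if and only if $y>\ell$. Second,
$$p_\kappa(y)-(y-x)=x-m+\int(z-y)^+\kappa(dz)\ge0,$$
strictly if and only if $m<x$ or $y<u$. ∎

A *move at $x$* is a pair $(y,\chi)$ of one of two kinds:

- *second order:* $\chi$ is the law on $\{y_1,y_2\}$ with mean $y$, where $x,y\in(y_1,y_2)$;
- *first order:* $\chi=\delta_{y_1}$, where $x,y\in(y_1,\infty)$.

Conditions (1.2) and (1.3) say that $g(y)\le\chi(g)$ for all second-order and first-order moves at $x$, respectively. Requiring this for the moves at all points means that $g$ is convex and decreasing.

## 3. Regularity of Anchored Rewards

**Lemma 3.1.** *Let $g:\mathbb R\to\mathbb R$ and $x\in\mathbb R$.*

1. *$g$ is convex across $x$ if and only if $\gamma=\lim_{y\to x,\,y\ne x}g(y)$ exists in $\mathbb R$, $g(x)\le\gamma$, and the slope $s(y)=(g(y)-\gamma)/(y-x)$ is increasing on $\mathbb R\setminus\{x\}$.*
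2. *If $g$ is (strictly) convex across $x$ and bounded above on some half-line $[c,\infty)$, then $g$ is (strictly) decreasing across $x$.*

*Proof.* (1) Assume (1.2), and let $\gamma_-,\gamma_+$ be the lower limits of $g$ at $x$ from the left and right. They are less than $\infty$, since a chord dominates $g$ near $x$. Taking $y=x$ in (1.2) shows $\gamma_\pm\ge g(x)$. For $x<y<y_2$, letting $y_1\uparrow x$ gives
$$g(y)\le\frac{y_2-y}{y_2-x}\,\gamma_-+\frac{y-x}{y_2-x}\,g(y_2).\tag{3.1}$$
Hence $\limsup_{y\downarrow x}g(y)\le\gamma_-$, and symmetrically $\limsup_{y\uparrow x}g(y)\le\gamma_+$. So $\gamma$ exists. By (3.1) and its mirror image, $s$ is increasing on each side of $x$. Letting $y\to x$ in (1.2) gives $s(y_1)\le s(y_2)$ for $y_1<x<y_2$.

Conversely, the stated properties imply that on $[y_1,y_2]$, the function $g$ lies below the piecewise affine interpolation of $(y_1,g(y_1))$, $(x,\gamma)$, $(y_2,g(y_2))$. That interpolation is convex, and (1.2) follows.

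(2) Letting $y_2\to\infty$ in (1.2) gives (1.3). In particular $g(y_2)\le g(y_1)$ in (1.2), so strict inequality there yields $g(y)<g(y_1)$. ∎

By (1), a function that is convex across $x$ has finite one-sided limits and at most countably many discontinuities. Moreover,
$$\begin{aligned}&g(y-)\le g(y)\le g(y+)&&\text{for }y>x,\\&g(y-)\ge g(y)\ge g(y+)&&\text{for }y<x,\end{aligned}\qquad g(x-)=g(x+).\tag{3.2}$$

**Proposition 3.2.** *Let $f$ be Borel and second-order anchored. Let $\pi_N\to\pi$ weakly, where all these measures have the same marginals $\mu,\nu$. If $f^+$ is uniformly integrable with respect to $\{\pi,\pi_1,\pi_2,\dots\}$, then $\limsup_N\pi_N(f)\le\pi(f)$.*

*Proof. Step 1: A common countable set of discontinuities.* Set $h(x,y)=f(x,y)-f(0,y)$. Each $h(x,\cdot)$ is zero or an increment up to sign, so it has at most countably many discontinuities.

For each open half-line $H$ with rational endpoint, choose sequences in $H$ along which $r$ tends to $\inf_Hr$ and $\sup_Hr$, including the minimizer and maximizer if they exist. Let $C$ be the countable set of all chosen points. Let $D$ be the union of $C$ and the discontinuity sets of $h(c,\cdot)$, $c\in C$. We claim that every $h(x,\cdot)$ is continuous at every $y\notin D$.

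We may assume $x\notin C$. Choose $H\ni x$, with $y\notin\overline H$ if $y\neq x$. There are $c_1,c_2\in C\cap H$ with $c_1\prec x\prec c_2$. The sum $g_{c_1,x}+g_{x,c_2}$ is continuous at $y$, so the jumps of the two terms at $y$ add up to zero. By (3.2), these jumps have the same sign if $y\ne x$, and the second vanishes if $y=x$. In both cases $g_{c_1,x}(y-)=g_{c_1,x}(y+)$. As $y\ne c_1$, (3.2) shows that $g_{c_1,x}$ is continuous at $y$. Then so is $h(x,\cdot)=h(c_1,\cdot)+g_{c_1,x}$.

*Step 2: Continuity on a large rectangle.* Let $\varepsilon>0$. By Lusin's theorem there are a compact $L'\subseteq D^c$ with $f(0,\cdot)|_{L'}$ continuous and a finite $L''\subseteq D$ such that $L=L'\cup L''$ satisfies $\nu(L)>1-\varepsilon$. The points of $L''$ are isolated in $L$, so $f(x,\cdot)|_L$ is continuous for every $x$.

The map $x\mapsto f(x,\cdot)|_L$ into the separable Banach space $C(L)$ is Borel, because the evaluations generate the Borel $\sigma$-field of $C(L)$. By Lusin's theorem, its restriction to some compact $K$ with $\mu(K)>1-\varepsilon$ is continuous. Thus $f|_{K\times L}$ is continuous.

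*Step 3: Conclusion.* By Tietze's theorem, $f^k=(f\wedge k)\vee(-k)$ agrees on $K\times L$ with a continuous function bounded by $k$. Every coupling of $\mu,\nu$ gives $K\times L$ mass at least $1-2\varepsilon$. As $\varepsilon$ is arbitrary, $\pi_N(f^k)\to\pi(f^k)$. Therefore
$$\limsup_N\pi_N(f)\le\pi(f^k)+\sup_N\pi_N\big((f-k)^+\big),$$
and we let $k\to\infty$. ∎

## 4. Construction and Geometry of the Canonical Transports

Let $\boldsymbol\mu=(\mu_0,\dots,\mu_n)$ be probabilities that increase in $\le_{cd}$. Write $\mathcal S(\boldsymbol\mu)$ for the set of laws on $\mathbb R^{n+1}$ under which the coordinate process $X$ is a supermartingale with these marginals. Composing one-step kernels shows that it is nonempty.

For $P\in\mathcal S(\boldsymbol\mu)$, let $P_{0t}$ be the law of $(X_0,X_t)$. Let $\kappa_t(\mathbf x)$ be a version of the conditional law of $X_t$ given $(X_0,\dots,X_{t-1})=(x_0,\dots,x_{t-1})$ whose mean is at most $x_{t-1}$ everywhere. We set
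$$\nu^P_{t,a}=P\big(r(X_0)\le a,\ X_t\in\cdot\,\big),\qquad I_t(\mathbf x)=I(x_{t-1},\kappa_t(\mathbf x)).$$
The supermartingale property gives $\nu^P_{t-1,a}\le_{cd}\nu^P_{t,a}\le\mu_t$.

**Theorem 4.1.** *For $P\in\mathcal S(\boldsymbol\mu)$, the following are equivalent.*

1. *$\nu^P_{t,a}=S^{\mu_t}(\nu^P_{t-1,a})$ for all $a$ and $1\le t\le n$.*
2. *$\nu^P_{t,a}\le_{cd}\nu^Q_{t,a}$ for all $a$, $t$ and $Q\in\mathcal S(\boldsymbol\mu)$.*
3. *(No crossing.) $P$ is concentrated on a Borel set $\Gamma$ such that $x'_t\notin I_t(\mathbf x)$ for $1\le t\le n$ whenever $\mathbf x,\mathbf x'\in\Gamma$ and $x_0\prec x_0'$.*

*Transports with these properties exist; we call them canonical. They all have the same laws $P_{0t}$, so there is only one if $n=1$. If $\mu_0$ is atomless, there is only one for every $n$, and its kernels are almost surely carried by at most two points.*

For $n=1$, the two cases in the definition of the span correspond to the second-order and first-order monotonicity conditions of [15, Theorem 1.3].

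We prepare the proof with three lemmas. Define
$$\mathcal E(P)=\sum_{t=1}^n\iint\big(r(x_0')-r(x_0)\big)^+\Big[(x_t'-x_t)^+-(x_t'-x_{t-1})^+\Big]P(d\mathbf x)P(d\mathbf x').\tag{4.1}$$
Each of the two terms in the bracket is integrable. Integrating them separately shows that $\mathcal E(P)$ depends only on $P_{01},\dots,P_{0n}$.

**Lemma 4.2.** *We have $\mathcal E(P)=0\Leftrightarrow(3)\Rightarrow(1)\Rightarrow(2)$.*

*Proof.* Conditioning on $x_0,\dots,x_{t-1}$ replaces the bracket in (4.1) by
$$d_t(\mathbf x,\mathbf x')=p_{\kappa_t(\mathbf x)}(x_t')-(x_t'-x_{t-1})^+.$$
By Lemma 2.2, $d_t\ge0$, and $d_t>0$ exactly when $x_t'\in I_t(\mathbf x)$. Thus $\mathcal E(P)=0$ if and only if
$$d_t=0\quad P\otimes P\text{-a.e. on }\{x_0\prec x_0'\},\qquad1\le t\le n.\tag{4.2}$$

Clearly (3) implies (4.2). Conversely, assume (4.2) and let $\rho_t$ be the law of $(r(X_0),X_t)$. By Fubini's theorem, $P$-a.e. $\mathbf x$ satisfies
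$$\rho_t\big((r(x_0),\infty)\times I_t(\mathbf x)\big)=0\quad\text{and}\quad(r(x_0),x_t)\in\operatorname{supp}\rho_t\qquad\text{for all }t.$$
An open nullset does not meet the support. So any Borel set $\Gamma$ of full measure consisting of such points satisfies (3).

Integrating (4.2) over $\{r(x_0)\le a<r(x_0')\}$ gives
$$\int\big(p_{\nu^P_{t,a}}-p_{\nu^P_{t-1,a}}\big)\,d(\mu_t-\nu^P_{t,a})=0,$$
and Lemma 2.1 yields (1).

Finally, (1) implies (2) by induction on $t$. There is equality at $t=0$. Given (2) at $t-1$, we have $\nu^P_{t-1,a}\le_{cd}\nu^Q_{t-1,a}\le_{cd}\nu^Q_{t,a}\le\mu_t$, and the minimality of the shadow gives (2) at $t$. ∎

The next lemma explains where the anchor comes from: a crossing can always be undone by a move at the current position of the earlier path.

**Lemma 4.3.** *Let $P$ be a finitely supported supermartingale law on $\mathbb R^{t+1}$. Suppose it maximizes $E[f(X_0,X_t)]$ among the supermartingale laws with the same distribution of $(X_0,\dots,X_{t-1})$ and the same distribution of $X_t$. Assume one of the following:*

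- *$f$ is strictly Spence–Mirrlees;*
- *$t=1$ and $f$ is strictly anchored;*
- *$t=1$, $P$ is a martingale law and $f$ is strictly second-order anchored.*

*Then $x_t'\notin I_t(\mathbf x)$ for all atoms $\mathbf x,\mathbf x'$ of $P$ with $x_0\prec x_0'$.*

*Proof.* Suppose $y=x_t'\in I_t(\mathbf x)$. Let $h,h'\in\mathbb R^t$ be the histories of $\mathbf x,\mathbf x'$ up to date $t-1$. Let $y_1,y_2$ be the smallest and largest atoms of $\kappa_t(\mathbf x)$.

If this kernel has mean $x_{t-1}$, then $y_1<y<y_2$ and hence $y_1<x_{t-1}<y_2$. In this case let $\chi$ be the law on $\{y_1,y_2\}$ with mean $y$. If the mean is smaller, then $y_1<y$ and $y_1<x_{t-1}$, and we let $\chi=\delta_{y_1}$. Either way, $(y,\chi)$ is a move at $x_{t-1}$.

For small $\varepsilon>0$, the measure
$$P-\varepsilon(\delta_h-\delta_{h'})\otimes(\chi-\delta_y)$$
is nonnegative and has the two prescribed distributions. It is a supermartingale law. Indeed, in the first case no conditional mean changes. In the second, the mean decreases after $h'$ and increases slightly after $h$, where the constraint is slack. The reward changes by $\varepsilon[\chi(g)-g(y)]$ with $g=g_{x_0,x_0'}$. This is positive under each of the assumptions, a contradiction. ∎

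The function
$$f_*(x,y)=r(x)e^{-y}$$
is strictly Spence–Mirrlees. If $\boldsymbol\mu$ is finitely supported, choose $\kappa_1,\dots,\kappa_n$ successively, at step $t$ maximizing $E[f_*(X_0,X_t)]$ among the supermartingale kernels that produce the marginal $\mu_t$. Each maximization is over a nonempty polytope. By Lemma 4.3, the resulting $P\in\mathcal S(\boldsymbol\mu)$ satisfies (3), so $\mathcal E(P)=0$.

Below, $\mathbb E$ denotes expectation on an auxiliary complete probability space.

**Lemma 4.4.** *Let $\boldsymbol\mu$ be arbitrary and $Q\in\mathcal S(\boldsymbol\mu)$. There are random finitely supported supermartingale laws $Q_N,P_N$, $N\ge1$, with the following properties.*

1. *$\mathbb E[Q_N]=Q$, the laws $P_N$ and $Q_N$ have the same marginals, and $\mathcal E(P_N)=0$.*
2. *Almost surely, $(P_N)$ is tight and each weak cluster point $P$ satisfies $P\in\mathcal S(\boldsymbol\mu)$ and $\mathcal E(P)=0$.*

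*Proof.* We use the two-point decomposition from Skorokhod's embedding [13, Lemma 14.4]. Given a law $\kappa$ with mean $m$, put $c=\int(z-m)^+\kappa(dz)$ and draw $(y_1,y_2)$ from the probability
$$\kappa(\{m\})\,\delta_{(m,m)}+c^{-1}(y_2-y_1)\mathbf 1_{y_1<m<y_2}\,\kappa(dy_1)\kappa(dy_2),$$
omitting the second term if $c=0$. The law on $\{y_1,y_2\}$ with mean $m$ then has expectation $\kappa$.

Apply this to the kernels $\kappa_t$ of $Q$. By the randomization lemma [13, Lemma 3.22], there are jointly Borel kernels $\kappa_t^v(\mathbf x)$, $v\in[0,1]$, with at most two atoms and the same mean as $\kappa_t(\mathbf x)$, such that $\int_0^1\kappa^v_t\,dv=\kappa_t$. Let $\xi\sim\mu_0$ and uniform variables $V_1,\dots,V_n$ be independent. Then
$$T=\delta_\xi\otimes\kappa_1^{V_1}\otimes\dots\otimes\kappa_n^{V_n}$$
is a finitely supported supermartingale law with $\mathbb E[T]=Q$. Take independent copies $T_1,T_2,\dots$ and set $Q_N=N^{-1}\sum_{i\le N}T_i$.

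We have seen that a law $P_N$ as in (1) exists for each outcome. It can be chosen measurably. Indeed, the pairs $(Q',P')$ of supermartingale laws with equal marginals and $\mathcal E(P')=0$ form a Borel set. The Jankov–von Neumann theorem [14, Theorem 18.1] provides a universally measurable selection $Q'\mapsto P'$ on its projection.

By the strong law of large numbers, almost surely the law of $(r(X_0),X)$ under $Q_N$ converges to its law under $Q$, weakly and with first absolute moments. Fix such an outcome. As $P_N$ has the marginals of $Q_N$, the laws of $(r(X_0),X)$ under $P_N$ are tight and have uniformly integrable coordinates.

Under any cluster point, the first two coordinates are distributed as $(r(X_0),X_0)$ under $Q$. The cluster point is therefore the law of $(r(X_0),X)$ under some $P$ with marginals $\boldsymbol\mu$. Uniform integrability preserves the supermartingale property. It also gives $\mathcal E(P)=0$, because the integrand in (4.1) is a continuous function of $(r(x_0),\mathbf x,r(x_0'),\mathbf x')$ with linear growth. ∎

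*Proof of Theorem 4.1.* Lemma 4.4 provides $P^*\in\mathcal S(\boldsymbol\mu)$ with $\mathcal E(P^*)=0$. By Lemma 4.2 it satisfies (1)–(3). If $P$ satisfies (2), then $\nu^P_{t,a}=\nu^{P^*}_{t,a}$ for all $t,a$. A Borel injection has a Borel inverse on its range, so $P_{0t}=P^*_{0t}$ for all $t$. Hence $\mathcal E(P)=\mathcal E(P^*)=0$, which closes the chain of implications.

Now let $\mu_0$ be atomless and $P$ canonical. The sets
$$R_t(x)=\operatorname{supp}\big(\mu_t-\nu^P_{t,r(x)}\big)$$
do not depend on $P$. For an open interval $J$ with rational endpoints and $\mu_t(J)>0$, let $a_J$ be the essential supremum of $r(X_0)$ on $\{X_t\in J\}$. As $r(X_0)$ has no atoms, $r(X_0)<a_J$ almost surely on that event. This inequality means that $\mu_t-\nu^P_{t,r(X_0)}$ charges $J$. Consequently $X_t\in R_t(X_0)$ almost surely.

Thus, for $P$-a.e. $\mathbf x$, the kernel $\kappa=\kappa_t(\mathbf x)$ is carried by $R=R_t(x_0)$, and by (3) its open span does not meet $R$. If the mean of $\kappa$ is less than $x_{t-1}$, this forces $\kappa=\delta_{\max R}$ and $x_{t-1}>\max R$. If the mean equals $x_{t-1}$, then $x_{t-1}\le\sup R$, and $\kappa$ is the law with that mean on the points
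$$\max\big(R\cap(-\infty,x_{t-1}]\big),\qquad\min\big(R\cap[x_{t-1},\infty)\big).$$
So $\kappa$ is determined by $x_{t-1}$ and $R_t(x_0)$. By induction on $t$, this determines $P$. ∎

## 5. Characterization of the Reward Functions

We call $P\in\mathcal S(\boldsymbol\mu)$ optimal if it maximizes $P(f)$, and write $P(f_t)$ for $P_{0t}(f_t)$. Theorem 1.2 is the case $n=1$ of the following result.

**Theorem 5.1.** *For a Borel function $f:\mathbb R^{n+1}\to\mathbb R$, the following are equivalent.*

1. *$f$ has the form (1.4) with Borel functions $f_t$, where $f_1$ is anchored and $f_2,\dots,f_n$ are Spence–Mirrlees.*
2. *For all finitely supported $\boldsymbol\mu$, every canonical transport is optimal.*

*In that case, every canonical transport is optimal for any $\boldsymbol\mu$ such that the $f_t^+(X_0,X_t)$ are uniformly integrable over $\mathcal S(\boldsymbol\mu)$.*

*Moreover, the properties in (1) hold strictly if and only if, for all finitely supported $\boldsymbol\mu$, the optimizers are exactly the canonical transports. The latter then holds for any $\boldsymbol\mu$ as above whose optimal value is not $-\infty$.*

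*For $n=1$, all of this remains true for marginals in convex order, with "second-order anchored" in place of "anchored."*

### 5.1. Proof of Sufficiency

Assume (1). Let $P$ be canonical and $Q\in\mathcal S(\boldsymbol\mu)$.

*Step 1: Finitely supported marginals.* We claim that
$$Q(f_t)\le P(f_t),\quad\text{and in the strict case equality implies }Q_{0t}=P_{0t}.\tag{5.1}$$

Let $t=1$. By Theorem 4.1(1), $P_{01}$ is the canonical element of $\mathcal S(\mu_0,\mu_1)$. In the strict case, Lemma 4.3 shows that every maximizer of $f_1$ over this polytope has no crossing and hence equals $P_{01}$. In general, apply this to $f_1+\varepsilon f_*$ and let $\varepsilon\downarrow0$. The same argument covers marginals in convex order and second-order anchored rewards.

Let $t\ge2$. List the atoms of $\mu_0$ as $z_1\prec\dots\prec z_k$ and set $g_j=f_t(z_{j+1},\cdot)-f_t(z_j,\cdot)$. Summation by parts gives
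$$P(f_t)-Q(f_t)=\sum_{j<k}\Big[\nu^Q_{t,r(z_j)}(g_j)-\nu^P_{t,r(z_j)}(g_j)\Big].$$
Each term is nonnegative by Theorem 4.1(2). Suppose $g_j$ is strictly convex and strictly decreasing and the $j$th term vanishes. By Jensen's inequality, a supermartingale coupling of the two measures in that term is concentrated on the diagonal, so they coincide. This proves (5.1).

*Step 2: General marginals.* Take $Q_N,P_N$ from Lemma 4.4 and put $\bar P_N=\mathbb E[P_N]$. Then $\bar P_N\in\mathcal S(\boldsymbol\mu)$. If $Q$ is a martingale law, then so is $Q_N$ almost surely, since $\mathbb E[Q_N]=Q$. Each $P_N$ is canonical for the marginals of $Q_N$, so Step 1 gives
$$Q(f_t)=\mathbb E[Q_N(f_t)]\le\mathbb E[P_N(f_t)]=\bar P_N(f_t).\tag{5.2}$$
These expectations are well defined in $[-\infty,\infty)$, because $Q(f_t^+)$ and $\bar P_N(f_t^+)$ are finite.

Almost surely, $(P_N)$ is tight and all its cluster points are canonical for $\boldsymbol\mu$. Thus $(P_N)_{0t}\to P_{0t}$ weakly. By dominated convergence, $(\bar P_N)_{0t}\to P_{0t}$ weakly as well. These averaged measures have the fixed marginals $\mu_0,\mu_t$, and each $f_t$ is second-order anchored. Proposition 3.2 and (5.2) give $Q(f_t)\le P(f_t)$. Summing over $t$ shows that $P$ is optimal.

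*Step 3: The strict case.* Let $Q$ be optimal with finite value. Then $\bar P_N(f)\le Q(f)$, so (5.2) is an equality between finite numbers for each $t$. Hence $Q_N(f_t)=P_N(f_t)$ almost surely, and (5.1) gives $(Q_N)_{0t}=(P_N)_{0t}$. Taking expectations,
$$Q_{0t}=(\bar P_N)_{0t}\longrightarrow P_{0t}.$$
So $Q_{0t}=P_{0t}$ for all $t$, and $Q$ is canonical. ∎

### 5.2. Proof of Necessity

Assume (2).

*Step 1: The additive form.* This is trivial for $n=1$. Otherwise fix $\mathbf x\in\mathbb R^{n+1}$. Let $\mathbf x^0=(x_0,0,\dots,0)$, and let $\mathbf x^t$ be $\mathbf x^0$ with its coordinate of index $t$ replaced by $x_t$. All marginals of the signed measure
$$\sigma=\delta_{\mathbf x}+(n-1)\delta_{\mathbf x^0}-\sum_{t=1}^n\delta_{\mathbf x^t}$$
vanish.

Let $\mu_0=\delta_{x_0}$. For $t\ge1$, choose a finitely supported law $\mu_t$ that charges $0$ and $x_t$ and has mean less than $\min\operatorname{supp}\mu_{t-1}$. The product $P=\mu_0\otimes\dots\otimes\mu_n$ charges all atoms of $\sigma$ and has strictly negative drift after each history that it charges. Thus $P+\varepsilon\sigma\in\mathcal S(\boldsymbol\mu)$ for small $\varepsilon>0$.

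As $\mu_0$ is a Dirac mass, every element of $\mathcal S(\boldsymbol\mu)$ is canonical, hence optimal. It follows that $\sigma(f)=0$. This is (1.4) with
$$f_t(x_0,x_t)=f(\mathbf x^t)-\tfrac{n-1}{n}f(\mathbf x^0).$$

*Step 2: The increments.* Fix $t$ and $x\prec x'$, and let $g=f_t(x',\cdot)-f_t(x,\cdot)$. Let $(y,\chi)$ be a move, at $x$ if $t=1$ and at an arbitrary point if $t\ge2$. Below we construct a finitely supported supermartingale law $P$ on $\mathbb R^{t+1}$ without crossing, and histories $h,h'\in\mathbb R^t$ starting at $x,x'$, such that
$$P^\varepsilon=P+\varepsilon(\delta_h-\delta_{h'})\otimes(\chi-\delta_y)$$
is a supermartingale law for small $\varepsilon>0$.

Granting this, extend both laws by $X_{t+1}=\dots=X_n=c$, where $c$ lies below all values of $X_t$. The new spans are $(c,\infty)$ or empty, so $P$ is canonical. The law $P^\varepsilon$ has the same marginals, and $P^\varepsilon_{0s}=P_{0s}$ for $s\ne t$. Therefore
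$$P(f)-P^\varepsilon(f)=\varepsilon\,[\chi(g)-g(y)],$$
and (2) gives $g(y)\le\chi(g)$. Since $P^\varepsilon_{0t}\ne P_{0t}$, the law $P^\varepsilon$ is not canonical. So the inequality is strict if only canonical transports are optimal.

It remains to construct $P$. In each case $\mu_0=\frac12(\delta_x+\delta_{x'})$.

*Case (a): $t=1$ and the move is of second order.* From $x$, use a law on $\{y_1,y,y_2\}$ that has mean $x$ and charges $y$. It exists because $y_1<x<y_2$. From $x'$, use a law with mean $x'$ that charges $y_1$ and $y_2$ and has its remaining mass at two sufficiently distant points outside $[y_1,y_2]$. The span at $x$ lies in $(y_1,y_2)$, so there is no crossing. Both $P$ and $P^\varepsilon$ are martingale laws, so this case also proves necessity for marginals in convex order.

*Case (b): $t=1$ and the move is of first order.* From $x$, use a law on $\{y_1,y\}$ that charges $y$ and has mean less than $x$. It exists because $y_1<x$. From $x'$, use a finitely supported law on $(-\infty,y_1]$ that charges $y_1$ and has mean less than $x'$. The span at $x$ lies in $(y_1,\infty)$, so there is no crossing. Both constraints are slack, so $P^\varepsilon$ is admissible.

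*Case (c): $t\ge2$.* Choose $L$ such that $(-L,L)$ contains $x,x',y$ and the atoms of $\chi$. In the first step, use martingale kernels with support $\{-L,y,L\}$ from $x$ and $\{-L,L\}$ from $x'$. Afterwards all paths stay constant, except that the history $h'=(x',L,\dots,L)$ uses the kernel $\chi$ in step $t$. Set $h=(x,y,\dots,y)$.

Paths from $x$ have span $(-L,L)$ in the first step and empty spans thereafter, so there is no crossing. The mean of $\chi$ is at most $y$, and $y<L$. Hence $P$ and $P^\varepsilon$ are supermartingale laws. ∎

## 6. Rigidity

The "if" parts of Theorem 1.3 and the identification of the optimizer follow from Theorem 1.2. For the converse, we use the following source of non-uniqueness.

**Lemma 6.1.** *Let $x\ne x'$ and $g=f(x',\cdot)-f(x,\cdot)$. Let $F$ be a finite set with $\min F<x'<\max F$, and let $y_1,y,y_2\in F$ satisfy $x,y\in(y_1,y_2)$. Suppose an affine function $A$ satisfies $A\le g$ on $F$, with equality at $y_1,y,y_2$. Then (1.1) has more than one solution for some finitely supported $\mu\le_c\nu$.*

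*Proof.* Choose $\kappa$ with support $\{y_1,y,y_2\}$ and mean $x$, and $\kappa'$ with support $F$ and mean $x'$. Let $\mu,\nu$ be the marginals of $P=\frac12(\delta_x\otimes\kappa+\delta_{x'}\otimes\kappa')$. If $Q\in\mathcal S(\mu,\nu)$ has kernel $\lambda$ at $x$, then $\lambda$ has mean $x$ and
$$Q(f)=\nu(f(x',\cdot))-\tfrac12\lambda(g)\le\nu(f(x',\cdot))-\tfrac12A(x).$$
Equality holds whenever $\lambda$ is carried by $\{y_1,y,y_2\}$. This is the case for $P$, and also for $P+\varepsilon(\delta_x-\delta_{x'})\otimes(\chi-\delta_y)$, where $\chi$ is the law on $\{y_1,y_2\}$ with mean $y$ and $\varepsilon$ is small. ∎

*Proof of Theorem 1.3.* In Steps 1 and 2, we assume uniqueness only for finitely supported marginals in convex order. For $x\ne x'$ and $y_1<y<y_2$, set
$$\Delta(x,x',y_1,y,y_2)=\chi(g)-g(y),$$
with $g$ and $\chi$ as in Lemma 6.1 and its proof. This function is continuous and changes sign when $x$ and $x'$ are interchanged.

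*Step 1: Finding the order.* If $x,x'\in(y_1,y_2)$, then $\Delta\ne0$ by Lemma 6.1 with $F=\{y_1,y,y_2\}$. The parameters with $y_1<x<x'<y_2$ and $y_1<y<y_2$ form a convex set, so $\Delta$ has constant sign there. Let $\prec$ be $<$ if the sign is positive and $>$ if it is negative. Then
$$\Delta>0\quad\text{whenever }x\prec x'\text{ and }x,x',y\in(y_1,y_2).\tag{6.1}$$

*Step 2: The second-order condition.* Suppose $\Delta=0$ at some point of the larger convex set
$$\{x\prec x',\ \ x,y\in(y_1,y_2)\}.$$
Then $g$ agrees with an affine function $A$ at $y_1,y,y_2$, and $x'\notin(y_1,y_2)$ by (6.1).

If $x'\ge y_2$, choose $z>x'$. Applying (6.1) to the triple $y_1<y_2<z$ gives $g(z)>A(z)$. If $x'\le y_1$, choose $z<x'$ and obtain the same inequality from the triple $z<y_1<y_2$. In both cases, Lemma 6.1 with $F=\{y_1,y,y_2,z\}$ contradicts uniqueness.

So $\Delta$ has no zero on the larger set, and by (6.1) it is positive there. That is, $f$ is strictly second-order anchored for $\prec$. This proves part (2).

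*Step 3: The first-order alternative.* Now assume uniqueness for all finitely supported $\mu\le_{cd}\nu$. Consider the convex set
$$\{(x,x',y_1,y):\ x\prec x',\ \ y_1<\min(x,x',y)\}.$$
We claim that $g(y_1)\ne g(y)$ on this set. Otherwise, let $\mu=\frac12(\delta_x+\delta_{x'})$, and let $\nu$ have support $\{y_1,y\}$ and mean less than $\min(x,x')$. All couplings of $\mu,\nu$ then have the same reward, and all those near $\mu\otimes\nu$ are supermartingale laws. This contradicts uniqueness.

Thus $g(y)-g(y_1)$ has constant sign on the set. If it is negative, every increment is bounded above on a right half-line, and $f$ is strictly anchored by Lemma 3.1(2). It remains to exclude a positive sign.

*Step 4: Three atoms.* Suppose the sign is positive. Write $\{\alpha,\beta\}=\{\frac14,\frac34\}$ with $\alpha\prec\beta$, and let $g=g_{\alpha,\beta}$. Then
$$g(-1)<g(0)<g(1),\qquad 2g(0)<g(-1)+g(1).\tag{6.2}$$
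For $z\in(\frac14,\frac34)$, consider
$$\mu^z=\tfrac19(4\delta_\alpha+4\delta_z+\delta_\beta),\qquad\nu=\tfrac19(\delta_{-1}+7\delta_0+\delta_1).$$
A coupling corresponds to a decomposition $9\nu=\theta_1+\theta_2+\theta_3$ into measures of masses $4,4,1$, which are the destinations of $\alpha,z,\beta$. The barycenters of $\theta_1$ and $\theta_2$ are automatically at most $\frac14$. So the only supermartingale constraint is that $\theta_3$ have mean at most $\beta$, and the feasible set is a nonempty polytope independent of $z$. Nine times the reward is
$$J_z=\theta_1(f(\alpha,\cdot))+\theta_2(f(z,\cdot))+\theta_3(f(\beta,\cdot)).$$

For each vertex, the set of $z$ for which it is optimal is closed in $(\frac14,\frac34)$. These finitely many sets cover the interval, and they are disjoint by uniqueness. Hence a single vertex is optimal for all $z$. By continuity, it also maximizes both
$$J_\beta=\text{const}-\theta_1(g)\qquad\text{and}\qquad J_\alpha=\text{const}+\theta_3(g).$$

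By (6.2), the unique minimizer of $\theta_1(g)$ among the measures $\theta_1\le9\nu$ of mass $4$ is $\delta_{-1}+3\delta_0$. This choice is feasible, with $\theta_3=\delta_0$. Maximality of $J_\beta$ therefore forces $\theta_3(\{-1\})=0$.

On the other hand, every probability on $\{-1,0,1\}$ with mean at most $\beta$ is feasible as $\theta_3$. By (6.2), spreading mass from $0$ equally to $\pm1$ strictly increases $\theta_3(g)$. Maximality of $J_\alpha$ therefore forces $\theta_3(\{0\})=0$.

Together these give $\theta_3=\delta_1$, whose mean exceeds $\beta$. This contradiction proves part (1). ∎

**Remark 6.2.** For the sign patterns $f_{xy},f_{xyy}>0$ and $f_{xy},f_{xyy}<0$, numerical examples in [15, Section 10.2] show that the optimizer can depend on $f$. Both patterns imply (6.2) for a suitable labeling of $\alpha,\beta$. Step 4 thus shows that *every* reward in either class has several optimizers for some pair of three-point marginals.

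## 7. Counterexamples

The first three examples show that the Spence–Mirrlees conditions are not necessary in one period. They involve nonconvex increments. Adding terms $a(x)+b(y)+c(x)(y-x)$ cannot remove this feature, since such terms change the increments only by affine functions.

**Example 7.1 (Discontinuous increments).** Let $b<K$ and $b\le B$, and consider the knock-in gap put
$$f(x,y)=\mathbf 1_{x\le B}\,(K-y)\mathbf 1_{y<b}.$$
For the order $>$, the only nonzero increment is $g(y)=(K-y)\mathbf 1_{y<b}$, and it arises when $x'\le B<x$. It has a jump, so it is not convex. Its slope from $x$ is
$$s(y)=\Big(-1+\frac{x-K}{x-y}\Big)\mathbf 1_{y<b},$$
which is increasing exactly when $x\ge K$. By Lemma 3.1 and Theorem 1.2, $\overleftarrow P$ maximizes $f$ for all marginals if and only if $K\le B$.

**Example 7.2 (Both signs reversed).** Let $\rho$ be smooth and decreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set $\psi(y)=-y\rho(y)$. The slope of $\psi$ from any $x<0$ is
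$$s(y)=-1+(1-\rho(y))\frac{y}{y-x},$$
which is increasing. By Lemma 3.1, $\psi$ is convex and decreasing across every $x<0$.

Let $\varphi$ be smooth, bounded, increasing and nonconstant, but constant on $[0,\infty)$. For $\varepsilon>0$, the reward
$$f(x,y)=\varphi(x)\psi(y)+\varepsilon\tanh(x)\big(\sqrt{1+y^2}-y\big)$$
has linear growth and is strictly anchored for $<$. So $\overrightarrow P$ is its unique optimizer for all marginals.

Since $\psi(0)=\psi(1)=\psi'(1)=0$ and $\psi'(0)=-1$, there is a point where $\psi'>0>\psi''$. For small $\varepsilon$, we therefore have $f_{xy}>0>f_{xyy}$ on an open set. These are the signs that [15] associates with $\overleftarrow P$.

**Example 7.3 (Polynomials in $y-x$).** Consider martingale transport with $f(x,y)=h(y-x)$, where
$$-h'''(z)=k(z)=z^2+2bz+c.$$
The condition $f_{xyy}\ge0$ reads $b^2\le c$.

By Lemma 3.1, a smooth $g$ is convex across $x$ if and only if $\int_0^wz\,g''(x+z)\,dz\ge0$ for all $w$. For $g=g_{x,x+\tau}$ with $\tau>0$, this integral equals
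$$\frac{\tau w^2}{2}\Big[k(m)+\frac{w^2}{18}+\frac{\tau^2}{12}\Big],\qquad m=\frac{2w}3-\frac\tau2.$$
For fixed $m$, the infimum of $w^2/18+\tau^2/12$ is $m^2/8$ if $m\ge0$ and $m^2/11$ if $m<0$. By Theorem 1.2, the Left-Curtain coupling is thus optimal for all $\mu\le_c\nu$ with finite fifth moments if and only if
$$b^2\le\tfrac98\,c\quad\text{when }b\le0,\qquad\qquad b^2\le\tfrac{12}{11}\,c\quad\text{when }b\ge0.$$

**Example 7.4 (Rigidity needs continuity).** Let $r$ be a Borel injection that is not monotone. By Theorem 1.2, the reward $f_*(x,y)=r(x)e^{-y}$ has the unique optimizer $P^\prec$ for all finitely supported marginals. For each of the orders $<$ and $>$, however, it has a strictly concave increment and so is not second-order anchored. Both parts of Theorem 1.3 therefore fail for general Borel rewards.
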